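\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\0}{\varnothing}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title[Cylindric Hecke characters via a wedge product]{Cylindric Hecke characters and Gromov-Witten invariants via a single wedge product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korff used the asymmetric six-vertex model on a cylinder to define virtual characters of Hecke algebras, and proved that their restriction coefficients are Gromov-Witten invariants of Grassmannians. We give a short proof of this theorem. The sum over all configurations of a periodic lattice row is a single wedge product, whose factors are geometric sums. Evaluating it shows that the transfer matrix is a multiplication operator in quantum cohomology, and the theorem follows by comparing coefficients. Neither the Yang-Baxter equation nor the Bethe ansatz is needed.
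\end{abstract}

\maketitle

\section{Introduction}\noindent
The Littlewood-Richardson coefficients govern both the product of Schubert classes on a Grassmannian and the restriction of irreducible characters of Hecke algebras of type $A$. On the geometric side they are the degree zero case of the 3-point genus zero Gromov-Witten invariants. Korff \cite{Korff} found a counterpart in all degrees on the algebraic side: the \emph{cylindric Hecke characters}, whose values are partition functions of a six-vertex model on the cylinder.

Let $\cH_m$ be the Hecke algebra of $S_m$ over $\C(t)$, with irreducible characters $\chi_t^\nu$, $\nu\vdash m$. Throughout, $n\ge2$ and $0\le k\le n$ are fixed, and $P^+_{k,n}$ is the set of partitions inside the $k\times(n-k)$ rectangle. There is one cylindric Hecke character $\chi_t^{\lambda[d]}$ for each $\lambda\in P^+_{k,n}$ and $d\ge0$; see Definition \ref{def:chi}. We shall prove the main result of \cite{Korff}.

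\begin{theorem}[Korff]\label{thm:main}
Let $\lambda\in P^+_{k,n}$, $d\ge0$ and $m=|\lambda|+dn$. Then $\chi_t^{\lambda[d]}$ is a virtual character of $\cH_m$ in which every irreducible character has coefficient $0$ or $\pm1$. Whenever $m=m'+m''$,
\begin{equation}\label{main}
\Res^{\cH_m}_{\cH_{m'}\otimes\cH_{m''}}\chi_t^{\lambda[d]}
=\sum_{(\mu,d'),\,(\nu,d'')}C^{\lambda,d-d'-d''}_{\mu\nu}\;\chi_t^{\mu[d']}\otimes\chi_t^{\nu[d'']}\,.
\end{equation}
Here $\mu,\nu\in P^+_{k,n}$ and $d',d''\ge0$ are subject to $|\mu|+d'n=m'$, $|\nu|+d''n=m''$ and $d'+d''\le d$, and the coefficients are the 3-point genus zero Gromov-Witten invariants of $\Gr_k(\C^n)$.
\end{theorem}

\subsection{The Bethe ansatz and cylindric Schur functions}
The proof in \cite{Korff} factorises the six-vertex transfer matrix into two five-vertex ones and diagonalises these by the Bethe ansatz. The resulting sums over Bethe roots are then matched with the Bertram-Vafa-Intriligator formula. That the $\chi_t^{\lambda[d]}$ are virtual characters is deduced from the rim hook algorithm of \cite{BCF} and a Hecke version of the boson-fermion correspondence.

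The analogue of \eqref{main} for Postnikov's cylindric Schur functions \cite{Postnikov} goes back to a conjecture of McNamara \cite{McNamara}, which was proved by Lee \cite{Lee} and by Korff and Palazzo \cite{KP}. Dobner \cite{Dobner} recently derived it in a few lines from the Pieri rule and associativity in the fusion ring, and our final step uses the same idea. To obtain Theorem \ref{thm:main} from these results, however, one must still identify the six-vertex characters with cylindric Schur functions. This is done in \cite[\S5.5]{Korff}, using the Bethe ansatz, the rim hook algorithm and an expansion formula of McNamara.

\subsection{The transfer matrix as a wedge product}
We bypass these steps by computing the transfer matrix directly. In a lattice row each particle moves east, at most as far as the starting point of the next one, and no two particles may end in the same column. The exterior product enforces this last condition automatically, so the sum over configurations factorises. Each factor is a geometric sum, and we obtain the transfer matrix in closed form, including its normalising factor (Proposition \ref{prop:wedge}). Beyond textbook facts on symmetric polynomials, the proof then needs only two classical results: Ram's description of Hecke characters and Bertram's quantum Pieri rule.

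The closed form is equivalent to the description of the spectrum in \cite[\S4.7]{Korff}; our contribution is its direct derivation and the short route to Theorem \ref{thm:main} which this opens. The tools have precedents. Exterior powers are a well-known model for quantum Schubert calculus \cite{Gatto,GM,KP,KV}. Determinant formulae for free-fermion six-vertex paths appear in \cite{BO,Naprienko}. Our computation is a cyclic version of the familiar proof of the branching rule for Schur polynomials by subtracting adjacent columns of a determinant.

\subsection{Outline of the article}
Section 2 states the two results we quote. Section 3 defines the lattice model, computes its transfer matrix and relates it to the quantum product. Section 4 introduces the cylindric Hecke characters and proves Theorem \ref{thm:main}.

\smallskip
\noindent{\bf Notation}. We put $N=n-k$ and $R=\C(t)[q]$. The conjugate of a partition $\lambda$ is $\lambda'$, and $\ell(\alpha)$ is the number of parts of a composition $\alpha$.

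\section{Preliminaries}

\subsection{Hecke characters}
The algebra $\cH_m$ is generated by $T_1,\ldots,T_{m-1}$, subject to the braid relations and $T_i^2=(t-1)T_i+t$. A \emph{trace function} is a linear form vanishing on commutators. For a composition $\alpha$ of $m$, let $T_\alpha$ be the product, in increasing order, of those $T_i$ for which $i$ is not a partial sum of $\alpha$. We abbreviate $\chi(T_\alpha)$ to $\chi(\alpha)$. The embedding $\cH_{m'}\otimes\cH_{m''}\subset\cH_{m'+m''}$ sends $T_\alpha\otimes T_\beta$ to $T_{(\alpha,\beta)}$, where $(\alpha,\beta)$ is the concatenation.

Define symmetric functions $g_r$ in $y_1,y_2,\ldots$ by
\begin{equation}\label{g}
\sum_{r\ge0}g_r\,x^r=\prod_i\frac{1+txy_i}{1+xy_i}\,.
\end{equation}

\begin{theorem}[Ram \cite{Ram}]\label{thm:Ram}
{\rm(i)} A trace function $\chi$ on $\cH_m$ is determined by the values $\chi(\alpha)$, $\alpha\vdash m$.
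{\rm(ii)} For $\alpha\vdash m$,
\begin{equation}\label{Frob}
(t-1)^{-\ell(\alpha)}\,g_{\alpha_1}g_{\alpha_2}\cdots=\sum_{\nu\vdash m}\chi_t^\nu(\alpha)\,s_{\nu'}\,.
\end{equation}
\end{theorem}

Part (ii) is usually written with $\prod_i(1-xy_i)/(1-txy_i)$ in \eqref{g} and $s_\nu$ in \eqref{Frob}. We have applied the involution $s_\nu\mapsto s_{\nu'}$ to both sides.

Formula \eqref{Frob} holds for all compositions $\alpha$, because reordering the parts replaces $T_\alpha$ by a conjugate. Indeed, it suffices to exchange two adjacent parts $r,s$. Let $u$ be the permutation exchanging the two corresponding blocks and preserving the order within each. If $i,i+1$ lie in the same block, then $us_i=s_{u(i)}u$ is longer than $u$, so $T_uT_iT_u^{-1}=T_{u(i)}$. Since generators from different blocks commute, $T_uT_{(\ldots,r,s,\ldots)}T_u^{-1}=T_{(\ldots,s,r,\ldots)}$.

\subsection{Quantum cohomology}
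The small quantum cohomology of $\Gr_k(\C^n)$, with scalars extended to $R$, is a commutative associative $R$-algebra $qH^*$. It has a basis of Schubert classes $\sigma_\lambda$, $\lambda\in P^+_{k,n}$, with unit $\sigma_\0$ and product
\begin{equation}\label{GW}
\sigma_\mu*\sigma_\nu=\sum_{\lambda,\;d\ge0}C^{\lambda,d}_{\mu\nu}\,q^d\sigma_\lambda\,.
\end{equation}
For $k=0$ or $k=n$ the Grassmannian is a point and $qH^*=R$.

\begin{theorem}[Bertram \cite{Bertram}; see also {\cite[Theorem 1]{Buch}}]\label{thm:Pieri}
Let $0<k<n$, $1\le r\le N$ and $\mu\in P^+_{k,n}$. Then
\begin{equation}\label{Pieri}
\sigma_r*\sigma_\mu=\sum_\lambda\sigma_\lambda+q\sum_\nu\sigma_\nu\,.
\end{equation}
The first sum is over $\lambda\in P^+_{k,n}$ such that $\lambda/\mu$ is a horizontal strip of size $r$. The second is empty unless $\mu'_1=k$, in which case it is over partitions $\nu$ of size $|\mu|+r-n$ such that $(\mu_1-1,\ldots,\mu_k-1)/\nu$ is a horizontal strip.
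\end{theorem}

\section{The asymmetric six-vertex model}

\subsection{Definition of the transfer matrix}
Consider a periodic row of $n$ vertices, in columns $0,\ldots,n-1$ from west to east. The horizontal edge from column $n-1$ to column $0$ is called the \emph{seam}. A configuration labels each edge $0$ (empty) or $1$ (occupied), so that the west, north, east and south edges of every vertex form one of the following patterns, where $a,b\in\C(t)$:
\[
\begin{array}{c|cccccc}
\text{type}&1&2&3&4&5&6\\ \hline
\mathrm{WNES}&0000&1111&0101&1010&1001&0110\\
\text{weight}&1&ax&1&bx&1&(a+b)x
\end{array}
\]
The weight of a configuration is the product of its vertex weights, multiplied by $q$ if the seam is occupied. These are the conventions of \cite[\S\S4.5--4.6]{Korff}.

A \emph{state} is a set of $N$ occupied columns. For $\lambda\in P^+_{k,n}$ let $v_\lambda$ be the state with columns
\begin{equation}\label{columns}
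i_s=\lambda'_{N+1-s}+s-1,\qquad s=1,\ldots,N\,;
\end{equation}
it is written $|\lambda'\rangle$ in \cite{Korff}. Every state has this form for exactly one $\lambda$. Let $\cV$ be the free $R$-module on the states. The \emph{transfer matrix} $\tau(x;a,b)$ sends a state $v$ to the weighted sum of the states on the south edges, taken over all configurations with $v$ on the north edges.

\subsection{The transfer matrix as an exterior power}
Let $M=R[y]/(y^n-(-1)^{N-1}q)$. We identify $\cV$ with $\bigwedge^N_RM$ by setting $v_\lambda=y^{i_1}\wedge\cdots\wedge y^{i_N}$. The sign in the definition of $M$ is chosen so that
\begin{equation}\label{rotate}
u_1\wedge\cdots\wedge u_{N-1}\wedge y^nu=q\;u\wedge u_1\wedge\cdots\wedge u_{N-1}\,.
\end{equation}
Let $y_s$ act on $M^{\otimes N}$ as multiplication by $y$ in the $s$th factor. Symmetric polynomials in $y_1,\ldots,y_N$ commute with permutations of the factors, and so they act on $\cV$. In particular, $\prod_s\phi(y_s)$ multiplies each factor of a wedge product by $\phi(y)$.

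\begin{proposition}\label{prop:wedge}
As power series in $x$ with coefficients in $\operatorname{End}_R\cV$,
\begin{equation}\label{wedge}
\tau(x;a,b)=\bigl(1+(-1)^Nq\,b^nx^n\bigr)\prod_{s=1}^N\frac{1+axy_s}{1-bxy_s}\,.
\end{equation}
\end{proposition}

\begin{proof}
If $N=0$, all vertices have type 1 or all have type 4, which gives \eqref{wedge}. Let $N\ge1$ and fix a state $v=y^{i_1}\wedge\cdots\wedge y^{i_N}$. Read columns modulo $n$, and put $i_{N+1}=i_1+n$ and $\delta_s=i_{s+1}-i_s$.

Join the occupied edges of a configuration into paths, connecting W to S and N to E at vertices of type 2. The path entering from the north in column $i_s$ leaves to the south in a column $j_s$ with $i_s\le j_s\le i_{s+1}$. This is a bijection from configurations onto the tuples $(j_s)$ which satisfy these inequalities and are distinct modulo $n$. The seam is occupied exactly when $j_N\ge n$. By \eqref{rotate}, the product $y^{j_1}\wedge\cdots\wedge y^{j_N}$ is therefore the state on the south edges, together with its factor $q$ if there is one. For tuples which are not distinct modulo $n$ this product is zero.

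Going round the row, the horizontal label changes from 0 to 1 at type 6, from 1 to 0 at type 5, and nowhere else. These two types thus occur equally often, and we may exchange their weights. After this exchange, only vertices which a path enters from the west contribute. A path with $j_s=i_s$ has none. Any other path meets $j_s-i_s-1$ vertices of type 4, followed by one of type 5 if $j_s<i_{s+1}$, or one of type 2 if $j_s=i_{s+1}$. Summing over all $j_s$ independently gives $\tau(x;a,b)v=f_1\wedge\cdots\wedge f_N$, where
\begin{align*}
f_s&=y^{i_s}\Bigl(1+(a+b)xy\sum_{r=0}^{\delta_s-2}(bxy)^r+axy\,(bxy)^{\delta_s-1}\Bigr)\\
&=y^{i_s}(1+axy)\sum_{r=0}^{\delta_s-1}(bxy)^r
\;=\;\frac{1+axy}{1-bxy}\,\bigl(y^{i_s}-(bx)^{\delta_s}y^{i_{s+1}}\bigr)\,.
\end{align*}

It remains to expand the wedge product of the $N$ binomials on the right. If we choose the second term in one factor and the first term in the cyclically next one, we get zero. So only two terms survive, and by \eqref{rotate} their sum is
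\[
v+(-1)^N(bx)^n\,y^{i_2}\wedge\cdots\wedge y^{i_N}\wedge y^{i_1+n}=\bigl(1+(-1)^Nq\,b^nx^n\bigr)v\,.\qedhere
\]
\end{proof}

\subsection{Quantum multiplication}
From now on we also identify $\cV$ with $qH^*$, by $v_\lambda=\sigma_\lambda$.

\begin{lemma}\label{lem:mult}
Every symmetric polynomial $f\in R[y_1,\ldots,y_N]$ acts on $\cV$ as quantum multiplication by the class $fv_\0$.
\end{lemma}

\begin{proof}
For $k=0$ or $k=n$ the module has rank one and the claim is clear. Otherwise it suffices to show that the elementary symmetric polynomial $e_r$ acts as multiplication by $\sigma_r$, for $1\le r\le N$. Indeed, the $e_r$ generate all symmetric polynomials, multiplication operators form an algebra, and $v_\0$ is the unit.

Now $e_rv_\mu$ is the sum over all ways of raising $r$ of the exponents $i_1,\ldots,i_N$ of $v_\mu$ by one. Suppose first that the last exponent stays below $n$. The nonzero terms are then the $v_\lambda$, $\lambda\in P^+_{k,n}$, with $\lambda'$ obtained by raising $r$ entries of $\mu'$ by one. They form the first sum in \eqref{Pieri}.

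The last exponent can reach $n$ only if $\mu'_1=k$. By \eqref{rotate}, such a term equals
\[
q\;y^0\wedge y^{i_1+\epsilon_1}\wedge\cdots\wedge y^{i_{N-1}+\epsilon_{N-1}},\qquad\epsilon_s\in\{0,1\},\quad\textstyle\sum_s\epsilon_s=r-1\,.
\]
These exponents increase weakly and are less than $n$. By \eqref{columns}, the nonzero terms are thus the $qv_\nu$ with $|\nu|=|\mu|+r-n$, $\nu'_N=0$ and $\nu'_c\in\{\mu'_{c+1}-1,\mu'_{c+1}\}$ for $c<N$, each occurring once. They form the second sum in \eqref{Pieri}.
\end{proof}

\section{Cylindric Hecke characters}

\subsection{Expansion into irreducible characters}
We take the definition from \cite[\S\S5.1--5.2]{Korff}.

\begin{definition}\label{def:chi}
Define operators $H_r$ on $\cV$, and vectors $\eta_\alpha\in\cV$ for compositions $\alpha$, by
\[
\sum_{r\ge0}H_r\,x^r=\frac{\tau(x;t,-1)}{1+(-1)^Nq\,(-x)^n}\,,\qquad
\eta_\alpha=(t-1)^{-\ell(\alpha)}H_{\alpha_1}H_{\alpha_2}\cdots v_\0\,.
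\]
The \emph{cylindric Hecke character} $\chi_t^{\lambda[d]}$ is the trace function on $\cH_m$, $m=|\lambda|+dn$, whose value at $\alpha\vdash m$ is the coefficient of $q^dv_\lambda$ in $\eta_\alpha$.
\end{definition}

There is at most one such trace function by Theorem \ref{thm:Ram}(i). The next proposition shows that it exists.

\begin{proposition}\label{prop:virtual}
We have $\chi_t^{\lambda[d]}=\sum_{\nu\vdash m}c_\nu^{\lambda[d]}\chi_t^\nu$ with $c_\nu^{\lambda[d]}\in\{0,\pm1\}$. For every composition $\alpha$ of $m$,
\begin{equation}\label{eta}
\eta_\alpha=\sum_{|\lambda|+dn=m}\chi_t^{\lambda[d]}(\alpha)\,q^d\sigma_\lambda\,.
\end{equation}
\end{proposition}

\begin{proof}
Comparing \eqref{wedge} with \eqref{g} shows that
\begin{equation}\label{Hg}
H_r=g_r(y_1,\ldots,y_N)\,.
\end{equation}
Hence \eqref{Frob} gives $\eta_\alpha=\sum_{\nu\vdash m}\chi_t^\nu(\alpha)\,s_{\nu'}v_\0$. In $N$ variables $s_{\nu'}$ vanishes if $\nu_1>N$. For $\nu_1\le N$, the formula for a Schur polynomial as a ratio of alternants \cite[I.(3.1)]{Macdonald} says that
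\begin{equation}\label{alt}
s_{\nu'}v_\0=y^{\nu'_N}\wedge y^{\nu'_{N-1}+1}\wedge\cdots\wedge y^{\nu'_1+N-1}.
\end{equation}
After reducing the exponents modulo $n$ and sorting them, this is either $0$ or $\pm q^dv_\lambda$ with $|\lambda|+dn=m$. Taking $c_\nu^{\lambda[d]}$ to be the coefficient of $q^dv_\lambda$ in $s_{\nu'}v_\0$ proves both claims.
\end{proof}

The reduction of \eqref{alt} modulo $n$ is Sottile's form of the rim hook algorithm; compare \cite[\S7]{Buch}.

\subsection{The restriction rule}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is contained in Proposition \ref{prop:virtual}. Let $\alpha\vdash m'$ and $\beta\vdash m''$. By \eqref{Hg} and Lemma \ref{lem:mult}, the operator $(t-1)^{-\ell(\alpha)}H_{\alpha_1}H_{\alpha_2}\cdots$ is quantum multiplication by $\eta_\alpha$. Applying it to $\eta_\beta$ gives
\[
\eta_{(\alpha,\beta)}=\eta_\alpha*\eta_\beta\,.
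\]
Expand both sides using \eqref{eta} and \eqref{GW}. The coefficients of $q^d\sigma_\lambda$ are
\[
\chi_t^{\lambda[d]}(\alpha,\beta)=\sum_{(\mu,d'),\,(\nu,d'')}C^{\lambda,d-d'-d''}_{\mu\nu}\,\chi_t^{\mu[d']}(\alpha)\,\chi_t^{\nu[d'']}(\beta)\,,
\]
with the range of summation stated in the theorem. Thus the two sides of \eqref{main} agree on every $T_\alpha\otimes T_\beta$. Both are trace functions in each tensor factor, so Theorem \ref{thm:Ram}(i), applied to one factor at a time, shows that they are equal.
\end{proof}

\begin{remark}
Two companion results of \cite{Korff} also follow. First, let $k<n$. Each $\chi_t^\nu$ occurs in at most one $\chi_t^{\lambda[d]}$, and the partition $\nu$ with $\nu'=(\lambda'_1+dn,\lambda'_2,\ldots)$ does occur in $\chi_t^{\lambda[d]}$, by \eqref{alt}. So the cylindric Hecke characters are linearly independent. Second, the skew characters $\chi_t^{\lambda/d/\mu}$ are defined by replacing $v_\0$ with $v_\mu$ in Definition \ref{def:chi}, with $m=|\lambda|+dn-|\mu|$. By Lemma \ref{lem:mult} this replaces $\eta_\alpha$ with $\sigma_\mu*\eta_\alpha$, whence
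\[
\chi_t^{\lambda/d/\mu}=\sum_{d'=0}^d\;\sum_{|\nu|+d'n=m}C^{\lambda,d-d'}_{\mu\nu}\,\chi_t^{\nu[d']}\,.
\]
\end{remark}

\begin{example}
Let $n=4$ and $k=2$, so that $y^4=-q$ and $v_\0=1\wedge y$. For $\nu'=(4)$, $(3,1)$ and $(2,2)$, formula \eqref{alt} gives $1\wedge y^5=-qv_\0$, $y\wedge y^4=qv_\0$ and $y^2\wedge y^3=v_{(2,2)}$, respectively. Hence $\chi_t^{\0[1]}=\chi_t^{(2,1,1)}-\chi_t^{(1,1,1,1)}$. Its restriction to $\cH_2\otimes\cH_2$ is
\[
\chi_t^{(2)}\otimes\chi_t^{(1,1)}+\chi_t^{(1,1)}\otimes\chi_t^{(2)},
\]
in agreement with $\sigma_2*\sigma_{(1,1)}=q$ and $\sigma_2*\sigma_2=\sigma_{(1,1)}*\sigma_{(1,1)}=\sigma_{(2,2)}$.
\end{example}

\end{document}
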